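\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TR}{\mathrm{tr}}
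\DeclareMathOperator{\tr}{tr}

\title{Accuracy And Optimality Of The Ensemble Kalman Filter\\
For Detectable Nonlinear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Long-time error bounds for the ensemble Kalman filter (EnKF), applied to
partially observed Lorenz or Navier-Stokes models, have so far required
large variance inflation, together with observations so rich that the
unobserved variables contract by themselves. We remove both requirements.
The dynamics is a smooth dissipative map on a Hilbert space, and the
observations satisfy only a detectability condition, which we show to be
necessary for any filter to be accurate. The inflation may be arbitrarily
weak, provided it is non-degenerate. For small noise, the perturbed
observation EnKF with $K$ members, started near the signal, tracks it at the
noise level for a time exponential in $K$. After two safeguards are added,
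the mean square error is at the noise level for all large times, from any
initial ensemble, with $K$ independent of the noise. Moreover the constant
in this bound can be brought arbitrarily close to the best constant achieved
by any filter. The theory covers the two-dimensional Navier-Stokes equation,
with any viscosity and any time between observations, observed by finitely
many sensors in an arbitrarily small region.
\end{abstract}

\section{Introduction}

The ensemble Kalman filter (EnKF) \cite{BLE98} corrects a model forecast
using a gain built from the covariance of an ensemble of forecasts. Its
attraction is that this covariance carries information from the variables
which are observed to those which are not. Kelly, Law and Stuart
\cite{KLS14} studied the method as a state estimator for dissipative
nonlinear systems. They assumed that the whole state is observed, with noise
of variance $\gamma^2$, and that $\alpha^2I$ is added to the ensemble
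covariance. When $\alpha^2/\gamma^2$ exceeds a threshold set by the
instability of the model, their accuracy theorem bounds the error at step
$j$ in the form
\begin{equation}\label{e:kls}
\E|e_j|^2\le\theta^j\,\E|e_0|^2+c\gamma^2,\qquad\theta<1 .
\end{equation}
Partial observation was left open. Further results for complete observation
are in \cite{dWRS18,TS24}, and three papers treat partially observed
dissipative models. Biswas and Branicki \cite{BB24} consider the
Navier-Stokes equation in continuous time, after deleting the covariances
between observed and unobserved variables. Takeda \cite{Tak25} retains these
covariances, for the Lorenz '96 model with two sites in every three
observed, and assumes that the ensemble never leaves an absorbing ball. The
closest work is that of Sanz-Alonso and Waniorek \cite{SW25}, who prove
long-time accuracy of square root filters, with random inflation and
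projection onto a ball, for systems with a squeezing property. All three
need large inflation, and need the model to contract the unobserved
variables. These are the conditions under which a filter with a fixed gain,
such as 3DVAR, is already accurate \cite{SS15}, and the cross-covariances of
the ensemble play no stabilizing role in the proofs.

The ensemble covariance does play this role in the theory for linear models
\cite{MT18,DNR26,HPS26,CSW26}, and in the work of Gonz\'alez-Tokman and Hunt
\cite{GH13}, who treat a well initialized filter for a uniformly hyperbolic
system with small bounded noise. Our aim is a theory of this kind for
general dissipative systems, with Gaussian noise and no hyperbolicity. The
outcome is that \emph{if any filter satisfies an estimate like
\eqref{e:kls}, then so does a suitably safeguarded EnKF, with almost the
same coefficient of $\gamma^2$.}

In section \ref{sec:setup} we introduce the detectability condition and show
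that no filter is accurate without it (Proposition \ref{p:nec}). Section
\ref{sec:enkf} describes the algorithm and the deterministic recursion which
its covariance follows. Section \ref{sec:est} contains the error estimates.
Without safeguards, and in particular for the algorithm of \cite{KLS14}, we
obtain accuracy from nearby initial data over times exponential in the
ensemble size (Theorem \ref{t:plain}). With a cap on the spread, and a
restart after gross misfit to the data, we obtain accuracy for all time and
all initial data (Theorem \ref{t:main}). In section \ref{sec:opt} we prove
that the resulting constant is optimal in the limit of weak inflation
(Theorem \ref{t:opt}). For other algorithms, in finite dimensions, related
results are known: see \cite{RGYU99,Pic91} for local stability and small
noise efficiency of the extended Kalman filter, and \cite{PJCB19} for
optimality of variational estimators on a fixed window. Section
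\ref{sec:nse} verifies the assumptions for the locally observed
Navier-Stokes equation (Theorem \ref{t:nse}), where the squeezing property
can fail however many sensors are used. Section \ref{sec:conc} discusses
what remains open.

We use the following notation. The space $\CH$ is a separable real Hilbert
space, and $|\cdot|$ denotes its norm, the Euclidean norm, and the operator
norm. The trace and Hilbert-Schmidt norms are $|\cdot|_{\TR}$ and
$|\cdot|_{\HS}$. For a random vector we write $\|x\|_s=(\E|x|^s)^{1/s}$.
Constants $c$ may change from line to line, and $c_n$ may depend on $n$.
They may depend on the model and on the fixed parameters of the filter, but
never on the noise level $\gamma$, the ensemble size $K$, the time $j$ or
the initial data.

\section{Set-Up}\label{sec:setup}

\subsection{Signal And Data}

The signal and the data are given by
\[
u_j=\Psi(u_{j-1}),\qquad y_j=Hu_j+\gamma\xi_j,\qquad j\ge1 .
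\]
Here $\Psi:\CH\to\CH$, the operator $H:\CH\to\R^p$ is bounded and linear,
$\gamma>0$, and the $\xi_j$ are i.i.d.\ $N(0,I)$. Any positive definite
noise covariance can be reduced to this form by changing $H$. Initial
conditions are deterministic; random ones, independent of the noise, are
covered by conditioning. We let $\Pi$ be the orthogonal projection onto the
range of $H^*$.

\subsection{Assumptions}

\begin{ass}[{\bf Dynamics Model}]\label{a:dyn}
The map $\Psi$ is Fr\'echet differentiable and $D\Psi$ is Lipschitz on
bounded sets. There is a ball $\CU=\{|u|\le\rho\}$ such that
$\Lambda=\overline{\Psi(\CU)}$ is a compact subset of the interior of $\CU$.
The signal starts in $\CU$.
\end{ass}

We fix $L\ge1$ which bounds both $|D\Psi|$ and the Lipschitz constant of
$D\Psi$ on $\{|u|\le\rho+2\}$, and we write
\[
M_j=D\Psi(u_{j-1}),\qquad M_{j,0}=M_j\cdots M_1 .
\]
The main examples are the time-$h$ maps of the equations considered in
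\cite{KLS14},
\begin{equation}\label{e:model}
\frac{du}{dt}+\CA u+\CB(u,u)=f,
\end{equation}
where $\CB$ is symmetric and bilinear, $\langle\CB(u,u),u\rangle=0$,
$\langle\CA u,u\rangle\ge\lambda|u|^2$ with $\lambda>0$, and $f$ is constant
in time. The energy estimate gives
\begin{equation}\label{e:energy}
|\Psi(u)|\le e^{-\lambda h}|u|+(1-e^{-\lambda h})|f|/\lambda .
\end{equation}
In finite dimensions, and so for the Lorenz '63 and '96 models, Assumption
\ref{a:dyn} therefore holds for every $\rho>|f|/\lambda$.

\begin{ass}[{\bf Observation Model}]\label{a:obs}
There are $n_0\ge1$ and $c_0>0$ such that, for all $u,v\in\CU$,
\begin{equation}\label{e:det}
|\Psi^{n_0}(v)-\Psi^{n_0}(u)|^2\le\frac14|v-u|^2
+c_0^2\sum_{j=1}^{n_0}|H\Psi^j(v)-H\Psi^j(u)|^2 .
\end{equation}
\end{ass}

In words, two orbits which produce similar data must approach one another.
This is an exponential form of the nonlinear detectability, or incremental
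output-to-state stability, of Sontag and Wang \cite{SoW97}.

\begin{rmk}
The squeezing property of \cite{SS15,SW25} asks that $HH^*=I$ and that, for
some $\vartheta<1$ and a certain norm $|\cdot|_*$ equivalent to $|\cdot|$,
\begin{equation}\label{e:squeeze}
|(I-\Pi)(\Psi(v)-\Psi(u))|_*\le\vartheta|v-u|_*,\qquad u,v\in\CU .
\end{equation}
This gives $|\Psi(v)-\Psi(u)|_*\le\vartheta|v-u|_*+c|H\Psi(v)-H\Psi(u)|$,
and \eqref{e:det} follows by iteration. Thus Assumption \ref{a:obs} includes
complete observation in finite dimensions, and the partially observed Lorenz
models of \cite{SS15,SW25}. Remark \ref{r:3dvar} shows that it is strictly
weaker than squeezing.
\end{rmk}

\subsection{Accurate Filters}

By a \emph{filter} we mean any measurable rule, possibly randomized, which
produces an estimate $m_j\in\CH$ from $\gamma$, an initial guess $m_0$ and
the data $y_1,\dots,y_j$. It need not be recursive or computable. The next
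definition is modelled on \eqref{e:kls}.

\begin{defn}\label{d:acc}
Let $\kappa\ge0$. A filter is \emph{$\kappa$-accurate} if there are $c$,
$\gamma_0>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{e:acc}
\E|m_j-u_j|^2\le c\theta^j\bigl(|m_0-u_0|^2+\gamma^2\bigr)+\kappa\gamma^2
\end{equation}
for all $j\ge0$, $\gamma\le\gamma_0$ and $u_0,m_0\in\CU$. We let
$\kappa_*\in[0,\infty]$ be the infimum of those $\kappa$ for which a
$\kappa$-accurate filter exists.
\end{defn}

The following result is a statistical counterpart of the necessity theorem
for deterministic estimators in \cite{ART21}. The proof is Le Cam's
two-point argument.

\begin{prop}\label{p:nec}
Let Assumption \ref{a:dyn} hold. If $\kappa_*<\infty$ then Assumption
\ref{a:obs} holds.
\end{prop}

\begin{proof}
Take a filter satisfying \eqref{e:acc}, and $n_0$ with
$c\theta^{n_0}\le1/16$. Given $u,v\in\CU$, let $\Delta^2$ be the left side
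of \eqref{e:det} and $D^2$ the sum on its right side. If $D\ge\gamma_0$ then
$\Delta\le2\rho D/\gamma_0$. Otherwise let $\gamma\in(D,\gamma_0]$ and run
the filter from $m_0=u$, once with $u_0=u$ and once with $u_0=v$. The two
laws of $(y_1,\dots,y_{n_0})$ have relative entropy $D^2/(2\gamma^2)\le1/2$,
so their total variation distance is at most $1/2$ by Pinsker's inequality.
The two runs can thus be coupled to give the same $m_{n_0}$ with probability
at least $1/2$. When they do, the two squared errors sum to at least
$\Delta^2/2$. Hence
\[
\tfrac14\Delta^2\le\tfrac1{16}|v-u|^2+2(c+\kappa)\gamma^2,
\]
and we let $\gamma$ decrease to $D$.
\end{proof}

\section{The Ensemble Kalman Filter}\label{sec:enkf}

\subsection{The Algorithm}

We write $m_j$ and $C_j$ for the mean and covariance of the ensemble
$\{v_j^{(k)}\}_{k=1}^K$, both normalized by $1/K$, and put $e_j=m_j-u_j$.
The errors of the individual members then satisfy
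\begin{equation}\label{e:members}
\frac1K\sum_{k=1}^K|v_j^{(k)}-u_j|^2=|e_j|^2+\tr C_j .
\end{equation}
The inflation is specified by a number $a\ge0$ and a linear map
$B:\R^q\to\CH$. We set $\alpha^2=a\gamma^2$. Step $j$ of the algorithm is as
follows.
\begin{enumerate}
\item (Prediction) Let $\widehat v_j^{(k)}=\Psi(v_{j-1}^{(k)})$, with mean
$\widehat m_j$ and covariance $\widehat C_j$. The innovation is
$d_j=y_j-H\widehat m_j$.
\item (Analysis) With
$G_j=(\widehat C_j+\alpha^2I)H^*\bigl(H(\widehat C_j+\alpha^2I)H^*
+\gamma^2I\bigr)^{-1}$, let
\[
v_j^{(k)}=\widehat v_j^{(k)}
+G_j\bigl(y_j+\gamma\xi_j^{(k)}-H\widehat v_j^{(k)}\bigr)
+\gamma B\eta_j^{(k)} .
\]
The vectors $\zeta_j^{(k)}=(\xi_j^{(k)},\eta_j^{(k)})\in\R^{p+q}$ are
i.i.d.\ $N(0,I)$, independent of the data.
\end{enumerate}
We call this the \emph{plain} filter. When $B=0$ it is exactly the inflated
algorithm of \cite{KLS14}. The term containing $B$ is random additive
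inflation, a variant of which is used in \cite{SW25}.

Now fix $R>0$, $\tau>0$ and a probability measure $\mu$ on $\CU$ whose
support contains $\Lambda$, for instance a non-degenerate Gaussian prior
conditioned on $\CU$. We consider two further steps.
\begin{enumerate}
\setcounter{enumi}{2}
\item (Cap) If $\tr C_j>R\gamma^2$, multiply all the deviations
$v_j^{(k)}-m_j$ by $(R\gamma^2/\tr C_j)^{1/2}$.
\item (Restart) If $|d_j|>\tau$ or $m_j\notin\CU$, move all the members to a
single point, drawn from $\mu$ independently of everything else.
\end{enumerate}
Steps 1--3 define the \emph{capped} filter and steps 1--4 the
\emph{safeguarded} filter. Devices of this kind are familiar. The ensemble
variance is limited in \cite{GMR11}, large innovations trigger an
intervention in \cite{TMK16}, and resetting a lost filter is common in
robotics \cite{LV00}.

For each of the three filters, the signal and ensemble together form a
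time-homogeneous Markov chain, whose filtration we denote by $\CF_j$.
Estimates stated from time zero may therefore be applied from any stopping
time.

\subsection{Connection To The Riccati Recursion}

For a trace class operator $S\ge0$ define
\begin{align*}
\sG(S)&=(S+aI)H^*\bigl(H(S+aI)H^*+I\bigr)^{-1},\\
\sR(S)&=(I-\sG(S)H)S(I-\sG(S)H)^*+\sG(S)\sG(S)^*+BB^*,\\
\chi(S)&=\min\{1,R/\tr S\}\,S .
\end{align*}
Thus $G_j=\sG(\gamma^{-2}\widehat C_j)$. The inverse in the definition of
$\sG$ has norm at most one, and $\sG(S)$ has rank at most $p$. Consequently,
on sets where $\tr S$, $a$ and $|B|_{\HS}$ are bounded, $\sG$ and $\sR$ are
bounded Lipschitz functions of $(S,a,BB^*)$ in the trace norm. The map
$\chi$ is a radial retraction, and so is $2$-Lipschitz in that norm.

We will see that, over a fixed number of steps, $\gamma^{-2}C_j$ stays close
to a solution of
\begin{equation}\label{e:ric}
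P_j=\chi\bigl(\sR(M_jP_{j-1}M_j^*)\bigr),\qquad P_0\ge0,\quad\tr P_0\le R .
\end{equation}
For $a=0$, $B=0$ and without $\chi$, this is the covariance recursion of the
Kalman filter for the model linearized about the signal. Lemmas
\ref{l:bound} and \ref{l:stab} adapt the classical duality analysis of that
recursion (see \cite{AM81}) to a Hilbert space and to the inflated gain.

\begin{lemma}\label{l:bound}
Let Assumptions \ref{a:dyn} and \ref{a:obs} hold. There is $c_*\ge1$,
depending only on $n_0$, $c_0$, $L$ and an upper bound for $|H|$, such that
\begin{align*}
|P_j|&\le c_*\bigl(4^{-j/n_0}|P_0|+1+a+|B|^2\bigr),\\
\tr P_j&\le c_*\bigl(4^{-j/n_0}\tr P_0+p(1+a)+|B|_{\HS}^2\bigr).
\end{align*}
\end{lemma}

\begin{proof}
For any $z\in\CH$ and $g\in\R^p$, with $\widehat z=z-H^*g$, we have
\begin{equation}\label{e:dual}
\langle z,P_jz\rangle\le
\langle M_j^*\widehat z,P_{j-1}M_j^*\widehat z\rangle
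+a|\Pi\widehat z|^2+|g|^2+|B^*z|^2 .
\end{equation}
Indeed, put $S=M_jP_{j-1}M_j^*$. Since $H\Pi=H$, the right side is minimized
at $g=\sG(S)^*z$. There it equals
$\langle z,\sR(S)z\rangle+a|\Pi\widehat z|^2$, and $P_j\le\sR(S)$.

Differentiating \eqref{e:det} gives
\[
|M_{n_0,0}w|^2\le\frac14|w|^2+c_0^2\sum_{j=1}^{n_0}|HM_{j,0}w|^2,
\qquad w\in\CH,
\]
for $u_0$ in the interior of $\CU$, and by continuity for all $u_0\in\CU$.
So the linear map
$(w/2,c_0HM_{1,0}w,\dots,c_0HM_{n_0,0}w)\mapsto M_{n_0,0}w$ has norm at most
one on a closed subspace of $\CH\times\R^{pn_0}$. Extending it by zero on
the orthogonal complement, we find operators $E$ and $T_j$ with
\[
M_{n_0,0}=E+\sum_{j=1}^{n_0}T_jHM_{j,0},\qquad
|E|\le\tfrac12,\quad|T_j|\le c_0 .
\]
Define backwards $Y_{n_0}=I$, $\widehat Y_j=Y_j-H^*T_j^*$ and
$Y_{j-1}=M_j^*\widehat Y_j$. Then $Y_0=E^*$, and all these operators are
bounded in terms of $n_0,c_0,L,|H|$. Apply \eqref{e:dual} with $z=Y_jx$ and
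$g=T_j^*x$ for $j=n_0,\dots,1$, where $x\in\CH$ is arbitrary. This yields
\[
P_{n_0}\le EP_0E^*+\sum_{j=1}^{n_0}
\bigl(T_jT_j^*+a\widehat Y_j^*\Pi\widehat Y_j+Y_j^*BB^*Y_j\bigr).
\]
Take the norm or the trace, noting that $T_j$ and $\Pi$ have rank at most
$p$, and iterate. This proves the bounds at multiples of $n_0$. For the
intermediate times use $P_j\le M_jP_{j-1}M_j^*+a\Pi+BB^*$, which is
\eqref{e:dual} with $g=0$.
\end{proof}

We now set
\[
r_*=c_*(2+a+|B|^2),\qquad R_*=c_*\bigl(1+p(1+a)+|B|_{\HS}^2\bigr),
\]
neither of which depends on $R$, and choose $j_0\ge1$ with
$4^{-j_0/n_0}R\le1$. Then
\begin{equation}\label{e:late}
|P_j|\le r_*\quad\text{and}\quad\tr P_j\le R_*\qquad\text{for }j\ge j_0 .
\end{equation}
If $R>R_*$, it follows that $\chi$ acts as the identity in \eqref{e:ric} for
$j\ge j_0$. The long-time error of the filter will be governed by
\[
\bar\kappa=\limsup_{j\to\infty}\ \sup\{\tr P_j:\ u_0\in\CU,\ \tr P_0\le R\}
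\le R_* .
\]

\subsection{Variance Inflation}

In our analysis the inflation does not have to stabilize the error directly.
It only has to seed ensemble spread, which the dynamics then amplifies in
the directions where corrections are needed. We therefore impose a
non-degeneracy condition, and no lower bound on its size.

\begin{ass}[{\bf Inflation}]\label{a:inf}
There is $c$ such that, for all $u,u'\in\Lambda$, $0\le P\le r_*I$ and
$w\in\CH$, the vector $z=D\Psi(u')^*w$ satisfies
\[
|z|\le\tfrac12|w|+c\bigl|H\bigl(D\Psi(u)PD\Psi(u)^*+aI\bigr)z\bigr|
+c|B^*z| .
\]
\end{ass}

The first part of the next result shows that this can always be arranged.
The second part, and Theorem \ref{t:nse}, give cases in which the inflation
of \cite{KLS14} suffices by itself.

\begin{prop}\label{p:inf}
Let Assumptions \ref{a:dyn} and \ref{a:obs} hold.
\begin{itemize}
\item[(i)] Let $\{\phi_i\}$ be an orthonormal basis of $\CH$. There is a
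finite $q$ such that Assumption \ref{a:inf} holds with
$B\eta=b\sum_{i\le q}\eta_i\phi_i$, for every $b>0$ and $a\ge0$.
\item[(ii)] If $\CH$ is finite dimensional and $H$ is injective, then
Assumption \ref{a:inf} holds with $B=0$, for every $a>0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For $u\in\Lambda$, $|w|\le1$ and small $t>0$, the vector $D\Psi(u)w$ is
within $Lt$ of the compact set $t^{-1}(\Lambda-\Psi(u))$. So $D\Psi(u)$ is
compact, and $\{D\Psi(u)^*:u\in\Lambda\}$ is a norm-compact family of
compact operators. Let $\Pi_q$ project onto the span of
$\phi_1,\dots,\phi_q$. For $q$ large we then have
$|(I-\Pi_q)D\Psi(u)^*|\le1/2$ on $\Lambda$, whence
$|z|\le\frac12|w|+b^{-1}|B^*z|$.

(ii) For any $S\ge0$ we have $a|z|\le|(S+aI)z|\le c|H(S+aI)z|$.
\end{proof}

Along a solution of \eqref{e:ric} put
\[
\bar G_j=\sG(M_jP_{j-1}M_j^*),\qquad F_j=(I-\bar G_jH)M_j,\qquad
\Phi_{n,j}=F_n\cdots F_{j+1} .
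\]
The operators $\bar G_j$ and $F_j$ are uniformly bounded, since
$\tr P_j\le R$. Our linear model for the error is
\begin{equation}\label{e:lin}
\ell_j=F_j\ell_{j-1}+\gamma\bar G_j\xi_j,\qquad\ell_0=e_0 .
\end{equation}
Thus $\ell_n\sim N(\Phi_{n,0}e_0,\gamma^2Q_n)$, where $Q_0=0$ and
$Q_j=F_jQ_{j-1}F_j^*+\bar G_j\bar G_j^*$.

\begin{lemma}\label{l:stab}
Let Assumptions \ref{a:dyn}, \ref{a:obs} and \ref{a:inf} hold, and let
$R>R_*$ and $\eps>0$. Then for all sufficiently large $n$, uniformly in
$u_0$ and $P_0$,
\[
|\Phi_{n,0}|\le\eps,\qquad\tr Q_n\le\bar\kappa+\eps .
\]
\end{lemma}

\begin{proof}
Let $j_1=j_0+1$, fix $n\ge j_1$ and $z_n\in\CH$, and define
$z_{j-1}=F_j^*z_j$ and $b_j=(|\bar G_j^*z_j|^2+|B^*z_j|^2)^{1/2}$. For
$j\ge j_1$ we have
\begin{equation}\label{e:lyap}
P_j=F_jP_{j-1}F_j^*+\bar G_j\bar G_j^*+BB^* ,
\end{equation}
so that
$\langle z_j,P_jz_j\rangle=\langle z_{j-1},P_{j-1}z_{j-1}\rangle+b_j^2$.
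Summing, we find that $\sum_{j=j_1}^nb_j^2\le r_*|z_n|^2$.

For $j_1\le j<n$ apply Assumption \ref{a:inf} with $u=u_{j-1}$, $u'=u_j$,
$P=P_{j-1}$ and $w=z_{j+1}-H^*\bar G_{j+1}^*z_{j+1}$, for which $z=z_j$.
With $S=M_jP_{j-1}M_j^*$ we have
$H(S+aI)=(H(S+aI)H^*+I)\bar G_j^*$. Therefore
\[
|z_j|\le\tfrac12|z_{j+1}|+c(b_j+b_{j+1}).
\]
Taking $\ell^2$ norms in $j$ gives
\begin{equation}\label{e:l2}
\sum_{j=j_1}^n|z_j|^2\le c|z_n|^2,
\end{equation}
with $c$ independent of $n$. We conclude by Datko's argument \cite{Dat72}.
Inequality \eqref{e:l2}, with $j$ in place of $n$, shows that
$|z_{j_1}|^2\le c|z_j|^2$ for $j_1\le j\le n$. Summing over $j$ gives
$(n-j_0)|z_{j_1}|^2\le c^2|z_n|^2$. Hence
$|\Phi_{n,j_1}|\le c(n-j_0)^{-1/2}$, and the first claim follows because
$\Phi_{j_1,0}$ is bounded.

Comparing the recursion for $Q_j$ with \eqref{e:lyap} gives
$Q_n\le P_n+\Phi_{n,j_1}Q_{j_1}\Phi_{n,j_1}^*$. Since $\tr Q_{j_1}\le c$,
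the second claim follows as well.
\end{proof}

\section{Discrete-Time Estimates}\label{sec:est}

We first compare the nonlinear, finite ensemble filter with \eqref{e:ric}
and \eqref{e:lin} on a window of fixed length. We then join windows
together, without and with the safeguards. Assumption \ref{a:dyn} is in
force throughout the section. We also suppose that $\gamma\sqrt{KR}\le1$,
which is absorbed into the smallness condition on $\gamma\sqrt K$ in each
theorem.

\subsection{Estimates On A Finite Window}

Put $S_j=\gamma^{-2}C_j$. Let $X_j$, $\widehat X_j$ and $Z_j$ be the
operators on $\R^K$ whose $k$th columns are, respectively,
\[
\frac{v_j^{(k)}-m_j}{\gamma\sqrt K},\qquad
\frac{\widehat v_j^{(k)}-\widehat m_j}{\gamma\sqrt K},\qquad
\frac{\zeta_j^{(k)}-\bar\zeta_j}{\sqrt K},
\]
where $\bar\zeta_j$ is the mean of the $\zeta_j^{(k)}$. Then $S_j=X_jX_j^*$.
We measure the noise and the sampling error by
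\[
\beta_j=1+|\xi_j|+|\bar\zeta_j|,\qquad W_j=\sum_{i=1}^j\beta_i,\qquad
\omega_j=|\bar\zeta_j|+|Z_jZ_j^*-I|+|\widehat X_jZ_j^*|_{\HS}.
\]
Every moment of $\beta_j$ is bounded independently of $K$.

\begin{lemma}\label{l:step}
Suppose that $|m_{j-1}|\le\rho+1$ and $\tr S_{j-1}\le R$. After steps 1--3,
\begin{align}
|e_j|+|d_j|&\le c\bigl(|e_{j-1}|+\gamma\beta_j\bigr),\label{e:s1}\\
|m_j-\Psi(m_{j-1})|+|He_j|&\le c\bigl(|d_j|+\gamma\beta_j\bigr),
\label{e:s2}\\
|e_j-(I-G_jH)M_je_{j-1}-\gamma G_j\xi_j|
&\le c\bigl(|e_{j-1}|^2+\gamma^2+\gamma\omega_j\bigr).\label{e:s3}
\end{align}
Furthermore, with $S=M_jS_{j-1}M_j^*$,
\begin{equation}\label{e:s4}
|G_j-\sG(S)|+|S_j-\chi(\sR(S))|_{\TR}
\le c\bigl(|e_{j-1}|+\gamma\sqrt K+\omega_j\bigr),
\end{equation}
and for $0<t\le1$,
\begin{equation}\label{e:s5}
\BP(\omega_j>t\,|\,\CF_{j-1})\le c\,e^{-Kt^2/c}.
\end{equation}
\end{lemma}

\begin{proof}
Each $v_{j-1}^{(k)}$ is within $\gamma\sqrt{KR}\le1$ of $m_{j-1}$, and so
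lies in the ball where $L$ applies. The trace of the covariance of points
$x_1,\dots,x_K$ equals $\frac1{2K^2}\sum_{k,l}|x_k-x_l|^2$. A Lipschitz map
therefore multiplies it by at most the square of its Lipschitz constant. We
apply this to $\Psi$, and to $\Psi-M_j$ on the ball of radius
$|e_{j-1}|+\gamma\sqrt{KR}$ about $u_{j-1}$ intersected with
$\{|u|\le\rho+2\}$. This gives
\begin{equation}\label{e:X}
|\widehat X_j|_{\HS}\le L\sqrt R,\qquad
|\widehat X_j-M_jX_{j-1}|_{\HS}
\le L\sqrt R\,\bigl(|e_{j-1}|+\gamma\sqrt{KR}\bigr).
\end{equation}
In particular $|G_j|\le c$. Averaging the first and second order Taylor
bounds over the ensemble, and using \eqref{e:members}, gives
\[
|\widehat m_j-\Psi(m_{j-1})|\le L\sqrt R\,\gamma,\qquad
|\widehat m_j-u_j-M_je_{j-1}|\le\tfrac L2\bigl(|e_{j-1}|^2+R\gamma^2\bigr).
\]
Let $D_j=[G_j,B]:\R^{p+q}\to\CH$. Then
\[
m_j=\widehat m_j+G_jd_j+\gamma D_j\bar\zeta_j,\qquad
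d_j=\gamma\xi_j-H(\widehat m_j-u_j),
\]
and the cap does not change $m_j$. The last two displays imply
\eqref{e:s1}--\eqref{e:s3}.

Before the cap is applied, $X_j=(I-G_jH)\widehat X_j+D_jZ_j$. Multiplying by
the adjoint,
\[
X_jX_j^*=\sR(\widehat X_j\widehat X_j^*)+D_j(Z_jZ_j^*-I)D_j^*+A+A^*,\qquad
A=(I-G_jH)\widehat X_jZ_j^*D_j^* .
\]
Since $|D_j|_{\HS}\le c$, the last three terms have trace norm at most
$c\omega_j$. By \eqref{e:X},
$|\widehat X_j\widehat X_j^*-S|_{\TR}\le c(|e_{j-1}|+\gamma\sqrt K)$. The
Lipschitz properties of $\sG$, $\sR$ and $\chi$ now give \eqref{e:s4}.

The columns of $\widehat X_j$ are $\CF_{j-1}$-measurable and sum to zero.
Given $\CF_{j-1}$, the operator $\widehat X_jZ_j^*$ is thus a centred
Gaussian, with mean square Hilbert-Schmidt norm
$(p+q)|\widehat X_j|_{\HS}^2/K\le c/K$. Likewise $\bar\zeta_j$ is a centred
Gaussian with mean square $(p+q)/K$. A centred Gaussian $x$ in a Hilbert
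space satisfies $\BP(|x|>t)\le2\exp(-t^2/(4\E|x|^2))$. Finally,
\[
Z_jZ_j^*=\frac1K\sum_{k=1}^K\zeta_j^{(k)}\otimes\zeta_j^{(k)}
-\bar\zeta_j\otimes\bar\zeta_j,
\]
and Bernstein's inequality applies to each of the $(p+q)^2$ entries of the
sum. This proves \eqref{e:s5}.
\end{proof}

Given $\delta>0$, call step $j$ \emph{good} if $\omega_j\le\delta$ and
$|\xi_j|\le\sqrt K$.

\begin{lemma}\label{l:window}
For each $n$ there is $c_n\ge1$ with the following property. Let
$\delta\le1/c_n$ and consider the capped filter with $|e_0|\le\delta$,
$\tr S_0\le R$ and $\gamma\sqrt K\le\delta$. Let $P_j$ and $\ell_j$ solve
\eqref{e:ric} and \eqref{e:lin} with $P_0=S_0$. Then steps $1,\dots,n$ are
all good with probability at least $1-c_ne^{-K\delta^2/c}$. In that case,
for all $j\le n$,
\[
|S_j-P_j|_{\TR}\le c_n\delta,\qquad
|e_j-\ell_j|\le c_n\delta\bigl(|e_0|+\gamma W_j\bigr).
\]
\end{lemma}

\begin{proof}
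At a good step $\gamma\beta_j\le3\gamma\sqrt K\le3\delta$. As long as the
steps are good, \eqref{e:s1} and induction give
$|e_j|\le c^j(|e_0|+\gamma W_j)\le c^j(1+3j)\delta$. For small $\delta$ this
is at most one, so that Lemma \ref{l:step} applies at the next step. The
probability bound follows from \eqref{e:s5} and
$\BP(|\xi_j|>\sqrt K)\le2^{p/2}e^{-K/4}$, by considering the first step
which is not good.

When all steps are good, \eqref{e:s4} gives
\[
|G_j-\bar G_j|+|S_j-P_j|_{\TR}\le c|S_{j-1}-P_{j-1}|_{\TR}+c_n\delta .
\]
By induction the left side is at most $c_n\delta$. From \eqref{e:s3} and
\eqref{e:lin} we then obtain
\[
|e_j-\ell_j|\le c|e_{j-1}-\ell_{j-1}|
+c_n\delta\bigl(|e_{j-1}|+\gamma\beta_j\bigr),
\]
and a further induction completes the proof.
\end{proof}

\subsection{Accuracy Without Safeguards}

\begin{thm}\label{t:plain}
Let Assumptions \ref{a:dyn}, \ref{a:obs} and \ref{a:inf} hold and let
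$R_0>0$. There are $c$, $\delta_0>0$ and $\theta\in(0,1)$ with the following
property. Consider the plain filter with
\[
|e_0|\le\delta_0,\qquad\tr C_0\le R_0\gamma^2,\qquad
\gamma\sqrt K\le\delta_0 .
\]
For every $J\ge1$ there is an event $\Omega_J$, with
$\BP(\Omega_J)\ge1-cJe^{-K/c}$, such that
\[
\frac1K\sum_{k=1}^K\E\Bigl(|v_j^{(k)}-u_j|^2\one_{\Omega_J}\Bigr)
\le c\theta^j|e_0|^2+c\gamma^2,\qquad0\le j\le J .
\]
\end{thm}

\begin{proof}
We may assume that $R_0\ge R_*+1$. Put $R=c_*R_0+R_*+1$, and run the capped
filter with the same initial data and noise. By Lemma \ref{l:stab} we can
choose $n\ge j_0$ with $|\Phi_{n,0}|\le1/4$. Then choose $\delta$ in Lemma
\ref{l:window} with $c_n\delta\le1/4$.

Suppose that $|e_0|\le\delta$, $\tr S_0\le R_0$, and steps $1,\dots,n$ are
good. By Lemmas \ref{l:bound} and \ref{l:window},
$\tr S_j\le c_*R_0+R_*+1/4<R$ for $j\le n$. So the cap is never used, and
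the capped and plain filters agree. Moreover $\tr S_n\le R_*+1/4\le R_0$ by
\eqref{e:late}, and
\[
|e_n|\le\tfrac12|e_0|+c\gamma W_n,\qquad
|e_j|\le c\bigl(|e_0|+\gamma W_j\bigr)\quad(j\le n).
\]
Since $\gamma W_n\le3n\gamma\sqrt K\le3n\delta_0$, we have $|e_n|\le\delta$
provided that $\delta_0\le\delta$ is small enough. The argument can
therefore be repeated from time $n$.

Let $\Omega_J$ be the event that all steps in the first $\lceil J/n\rceil$
windows are good. The bound on its probability follows from Lemma
\ref{l:window}. On $\Omega_J$, with $\theta=2^{-1/n}$,
\[
|e_j|\le c\theta^j|e_0|+c\gamma\sum_{i=1}^j\theta^{j-i}\beta_i,\qquad
\tr C_j\le R\gamma^2,\qquad j\le J .
\]
Take the mean square and use \eqref{e:members}.
\end{proof}

Note that the permitted initial error does not shrink with $\gamma$, and
that the initial ensemble may consist of $K$ copies of a single point.

\subsection{Accuracy With Safeguards}

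Call an ensemble \emph{admissible} if its mean lies in $\CU$ and its
covariance has trace at most $R\gamma^2$. The safeguarded filter is
admissible at all times $j\ge1$, whatever its initial ensemble, and in
particular $|e_j|\le2\rho$. Let $\sigma\ge1$ be the time of the first
restart.

Suppose that the initial ensemble is admissible. By \eqref{e:s1}, the
quantities computed before step 4 satisfy
\begin{equation}\label{e:crude}
|e_j|+|d_j|\le c_n\bigl(|e_0|+\gamma W_n\bigr),\qquad
1\le j\le\min\{n,\sigma\}.
\end{equation}
A restart requires the left side to be at least
$\min\{\tau,\operatorname{dist}(\Lambda,\CH\setminus\CU)\}>0$. Hence there
is $r_{n,\tau}>0$ such that
\begin{equation}\label{e:rare}
\BP(\sigma\le n)\le\BP(\gamma W_n>r_{n,\tau})\le c_{n,\tau}\gamma^4
\qquad\text{whenever }|e_0|\le r_{n,\tau}.
\end{equation}
The cap ensures that a window containing a large sampling error amplifies
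the filter error by only a bounded factor. This allows us to take $K$
independent of $\gamma$ and of the time horizon.

\begin{lemma}\label{l:block}
Let Assumptions \ref{a:dyn}, \ref{a:obs} and \ref{a:inf} hold, and let
$R>R_*$ and $\eps>0$. There are $n$, $K_0$ and $\delta>0$, independent of
$\tau$, such that
\begin{align*}
\|e_n\one_{\sigma>n}\|_2&\le\eps|e_0|+(\sqrt{\bar\kappa}+\eps)\gamma,\\
\|e_n\one_{\sigma>n}\|_4&\le\eps|e_0|+2(\sqrt{\bar\kappa}+\eps)\gamma,
\end{align*}
whenever $K\ge K_0$, $\gamma\sqrt K\le\delta$, and the initial ensemble is
admissible with $|e_0|\le\delta$.
\end{lemma}

\begin{proof}
On $\{\sigma>n\}$ the safeguarded and capped filters agree up to time $n$.
If all steps of the capped filter are good we use Lemma \ref{l:window}.
Otherwise we use \eqref{e:crude} and H\"older's inequality. For $s=2,4$ this
gives
\[
\|e_n\one_{\sigma>n}\|_s\le\|\ell_n\|_s
+c_n\bigl(\delta+e^{-K\delta^2/c}\bigr)\bigl(|e_0|+\gamma\bigr).
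\]
A centred Gaussian with covariance $Q_n$ has $L^2$ norm $(\tr Q_n)^{1/2}$,
and $L^4$ norm at most $3^{1/4}(\tr Q_n)^{1/2}$. Choose first $n$ by Lemma
\ref{l:stab}, then $\delta$ small, and finally $K_0$ large.
\end{proof}

\begin{thm}\label{t:main}
Let Assumptions \ref{a:dyn}, \ref{a:obs} and \ref{a:inf} hold and let
$R>R_*$. There is $\tau_0>0$ such that, for every $\tau\in(0,\tau_0]$ and
$\eps>0$, there are $K_0$, $c$, $\delta_0>0$ and $\theta\in(0,1)$ with the
following property. If $K\ge K_0$ and $\gamma\sqrt K\le\delta_0$ then, for
every $u_0\in\CU$ and every admissible initial ensemble, the safeguarded
filter satisfies
\begin{equation}\label{e:main}
\E|e_j|^2\le c\theta^j\bigl(|e_0|^2+\gamma^2\bigr)+(\bar\kappa+\eps)\gamma^2,
\qquad j\ge0 .
\end{equation}
In particular, for an arbitrary initial ensemble,
\[
\limsup_{j\to\infty}\E|e_j|^2\le(\bar\kappa+\eps)\gamma^2,\qquad
\limsup_{j\to\infty}\frac1K\sum_{k=1}^K\E|v_j^{(k)}-u_j|^2
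\le(\bar\kappa+\eps+R)\gamma^2 .
\]
\end{thm}

\begin{proof}
Take $n,\delta,K_0$ from Lemma \ref{l:block}, with $1/8$ in place of $\eps$,
so that
\begin{equation}\label{e:block}
\|e_n\one_{\sigma>n}\|_4\le\tfrac18|e_0|+c\gamma
\qquad\text{whenever }|e_0|\le\delta .
\end{equation}
Below we require finitely many times that $\gamma$ be small; this is
achieved by reducing $\delta_0$. All initial ensembles are admissible.

\medskip
\emph{Step 1: recovery.} We claim that there is $\tau_0$ such that, for
$\tau\le\tau_0$ and each $s>0$, there are $J$ and $\pi_0>0$ with
\begin{equation}\label{e:recover}
\BP\bigl(|e_j|\le s\text{ for some }j\le J\bigr)\ge\pi_0
\end{equation}
for all initial data and all small $\gamma$.

Choose $i_1$ with $2^{-i_1}2\rho\le\delta/2$ and put $J_1=i_1n_0$. For small
$\gamma$, with probability at least $1/2$ we have $\gamma\beta_j\le\tau$ for
all $j\le J_1$. Suppose that this occurs and that $\sigma>J_1$. Then
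$|d_j|\le\tau$, and \eqref{e:s2} gives
\[
|m_j-\Psi(m_{j-1})|+|He_j|\le c\tau,\qquad1\le j\le J_1 .
\]
All the $m_j$ lie in $\CU$, where $\Psi$ is Lipschitz. For $l\le n_0$ and
$j+l\le J_1$ it follows that
\[
|m_{j+l}-\Psi^l(m_j)|\le c\tau,\qquad|H\Psi^l(m_j)-H\Psi^l(u_j)|\le c\tau .
\]
Applying \eqref{e:det} to $u_j$ and $m_j$, we obtain
$|e_{j+n_0}|\le\frac12|e_j|+c'\tau$, with $c'$ independent of $\tau$. Hence
$|e_{J_1}|\le\delta/2+2c'\tau$. Set $\tau_0=\delta/(4c')$. We have shown
that, with probability at least $1/2$, either $\sigma\le J_1$ or
$|e_{J_1}|\le\delta$.

Next consider a state with $s<|e_0|\le\delta$. For small $\gamma$ the right
side of \eqref{e:block} is at most $|e_0|/4$. By Markov's inequality, with
probability at least $1/2$, either $\sigma\le n$ or $|e_n|\le|e_0|/2$.
Choose $i_2\ge0$ with $2^{-i_2}\delta\le s$, and let $J=J_1+i_2n$. By the
Markov property, with probability at least $2^{-i_2-1}$ there is a time
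$j\le J$ at which either $|e_j|\le s$ or a restart occurs. At a restart the
signal is in $\Lambda$, so the new error is at most $s$ with conditional
probability at least
\[
\inf_{u\in\Lambda}\mu\{v:|v-u|\le s\}.
\]
This is positive, because $\Lambda$ is covered by finitely many balls of
radius $s/2$ centred in the support of $\mu$. Thus \eqref{e:recover} holds.

\medskip
\emph{Step 2: a truncated Lyapunov function.} Fix $\tau\le\tau_0$, and put
\[
r=\min\{\delta,r_{n,\tau}\},\qquad V_j=\min\{|e_j|,r\}^4 .
\]
If $|e_0|\le r$, then \eqref{e:block}, \eqref{e:crude} and \eqref{e:rare}
give
\begin{equation}\label{e:local}
\E V_n\le\tfrac12V_0+c\gamma^4,\qquad
\E V_i\le c_1(V_0+\gamma^4)\quad(i\le n),
\end{equation}
for some $c_1\ge1$. If $|e_0|>r$ then $V_i\le V_0$ for every $i$. So, for
all initial data, $\E V_n\le V_0+c\gamma^4$ and the second bound in
\eqref{e:local} holds. Consequently
\begin{equation}\label{e:persist}
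\E V_i\le c_1V_0+c(1+i)\gamma^4,\qquad i\ge0 .
\end{equation}

\medskip
\emph{Step 3: fourth moments.} Define $s$ by $c_1s^4=r^4/2$, and take $J$
and $\pi_0$ from Step 1. We may enlarge $J$ to a positive multiple of $n$.
If $|e_0|\le r$ then Step 2 gives $\E V_J\le\frac12V_0+c\gamma^4$. If
$|e_0|>r$, so that $V_0=r^4$, let $T$ be the first time at which
$|e_j|\le s$. Applying \eqref{e:persist} from time $T$ gives
\[
\E V_J\le r^4\,\BP(T>J)+\tfrac12r^4\,\BP(T\le J)+c\gamma^4
\le(1-\pi_0/2)V_0+c\gamma^4 .
\]
The final bound therefore holds for all initial data. We iterate it, use
\eqref{e:persist} between multiples of $J$, and note that
$|e_j|^4\le cV_j$ because $|e_j|\le2\rho$. The result is
\begin{equation}\label{e:four}
\|e_j\|_4\le c\bigl(\theta^j|e_0|+\gamma\bigr),\qquad j\ge0,
\end{equation}
where $c$ and $\theta\in(0,1)$ do not depend on $\eps$.

\medskip
\emph{Step 4: the constant.} Let $\eps'>0$ and take $n',\delta',K_0'$ from
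Lemma \ref{l:block} with $\eps'$ in place of $\eps$. Arrange that
$K_0\ge K_0'$ and $\delta_0\le\delta'$, and let
$r'=\min\{\delta',r_{n',\tau}\}$. If $|e_j|\le r'$ then Lemma \ref{l:block}
and \eqref{e:rare} give
\[
\E\bigl(|e_{j+n'}|^2\,\big|\,\CF_j\bigr)^{1/2}
\le\eps'|e_j|+(\sqrt{\bar\kappa}+\eps')\gamma+c_{\eps'}\gamma^2 .
\]
If $|e_j|>r'$ then the left side is at most $2\rho\le c_{\eps'}|e_j|^2$.
Using \eqref{e:four} and $|e_0|\le2\rho$, we conclude that
\begin{align*}
\|e_{j+n'}\|_2&\le\eps'\|e_j\|_4+c_{\eps'}\|e_j\|_4^2
+(\sqrt{\bar\kappa}+\eps')\gamma+c_{\eps'}\gamma^2\\
&\le c_{\eps'}\theta^j|e_0|
+\bigl(\sqrt{\bar\kappa}+c\eps'+c_{\eps'}\gamma\bigr)\gamma .
\end{align*}
Square this, using $(x+y)^2\le(1+1/\eps')x^2+(1+\eps')y^2$, and choose first
$\eps'$ and then $\delta_0$ small. This proves \eqref{e:main} for $j\ge n'$.
For $j<n'$ it follows from \eqref{e:four} on enlarging $c$. The last
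assertions follow by starting from time one and using \eqref{e:members}.
\end{proof}

\begin{rmk}
The restart cannot be omitted, whatever the inflation. Let $\CH=\R^2$,
$\rho=2$, $Hx=x_1$ and $\Psi(x)=(\psi(x_2),\psi(x_2))$, where
$\psi:\R\to[-1,1]$ is smooth and equals $\pm1$ for $\pm x_2\ge1/2$.
Assumptions \ref{a:dyn} and \ref{a:obs} hold, with $n_0=1$ and
$c_0=\sqrt2$. Let the signal be $(1,1)$ and start all members at $(-1,-1)$.
While their second coordinates are at most $-1/2$ we have $\widehat C_j=0$,
and the gain acts only on the first coordinate. So, for the plain or capped
filter, $\liminf_{\gamma\to0}\E|e_j|^2\ge4$ for all $j$ and $K$. This is
incompatible with \eqref{e:main}.
\end{rmk}

\begin{rmk}
Under the stronger hypotheses of the earlier work, namely squeezing and
large inflation, no lower bound on $K$ is needed. Assume \eqref{e:squeeze},
and take $B=0$ and any $R>0$. Since $HH^*=I$,
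\[
\sG(S)-H^*=\bigl((I-\Pi)SH^*-H^*\bigr)\bigl(HSH^*+(a+1)I\bigr)^{-1},
\]
so $|G_j-H^*|\le(L^2R+1)/a$. For $j<\sigma$ and $a\ge1$, the proof of Lemma
\ref{l:step} then gives
$|e_j|_*\le(\vartheta+c/a)|e_{j-1}|_*+c\gamma\beta_j$, with $c$ independent
of $a$. For large $a$ this implies \eqref{e:block}, for some $n$ and every
$K$. Steps 1--3 use Assumption \ref{a:inf}, $R>R_*$ and $K\ge K_0$ only
through \eqref{e:block}. Hence \eqref{e:four} holds for the safeguarded
filter with every ensemble size, once $\gamma\sqrt K$ is small. For
comparison, the theorem of \cite{SW25} uses $K\ge6p$.
\end{rmk}

\section{Optimality}\label{sec:opt}

Started with all members at $m_0$, the filter of Theorem \ref{t:main} is
$(\bar\kappa+\eps)$-accurate in the sense of Definition \ref{d:acc}. We now
compare it with all other filters. The link is that an accurate filter for
the nonlinear problem forces a bound on the Kalman covariance of the
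linearized problem. This is an instance of the local asymptotic minimax
argument of H\'ajek and Le Cam; see \cite[Chapter 8]{vdV98}.

\begin{lemma}\label{l:lower}
Let Assumption \ref{a:dyn} hold, and suppose that some filter satisfies
\eqref{e:acc} with constants $c,\theta,\kappa$. Let $u\in\Lambda$ and let
$P\ge0$ be trace class. Let $P_j^0$ be obtained from \eqref{e:ric} along the
orbit of $u$, with $P_0^0=P$, $a=0$, $B=0$ and $\chi$ omitted. Then
\[
\tr P_n^0\le c\theta^n(\tr P+1)+\kappa,\qquad n\ge1 .
\]
\end{lemma}

\begin{proof}
Let $x\sim N(0,P)$, and run the filter with $m_0=u$ on the signal started at
$u+\gamma x$. As $\gamma\to0$, for every $x$,
\[
\varphi_j^\gamma(x):=\gamma^{-1}\bigl(\Psi^j(u+\gamma x)-\Psi^j(u)\bigr)
\longrightarrow\varphi_j^0(x):=D\Psi^j(u)x .
\]
The data up to time $n$ are equivalent to
$Y^\gamma=(H\varphi_j^\gamma(x)+\xi_j)_{j\le n}$. So we may write
$\gamma^{-1}(m_n-\Psi^n(u))=g_\gamma(Y^\gamma)$, where $g_\gamma$ may also
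depend on independent randomness. Integrating \eqref{e:acc} over $x$ gives
\[
\E\Bigl(|g_\gamma(Y^\gamma)-\varphi_n^\gamma(x)|^2
\one_{u+\gamma x\in\CU}\Bigr)\le c\theta^n(\tr P+1)+\kappa .
\]
Truncate the squared error at a level $t$. Since $u$ is interior to $\CU$,
dominated convergence lets us drop the indicator and replace
$\varphi_n^\gamma$ by $\varphi_n^0$, at a cost $o(1)$. The law of
$(x,Y^\gamma)$ converges in total variation to that of $(x,Y^0)$, because
the conditional laws given $x$ are Gaussians with identity covariance and
convergent means. Hence
\[
\limsup_{\gamma\to0}\E\min\bigl\{t,|g_\gamma(Y^0)-\varphi_n^0(x)|^2\bigr\}
\le c\theta^n(\tr P+1)+\kappa .
\]
By the Kalman formulae, $\varphi_n^0(x)$ given $Y^0$ is Gaussian with
covariance $P_n^0$. Anderson's inequality \cite{Bog98} states that a centred
Gaussian measure gives a ball centred at the origin at least as much mass as
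any translate of that ball. So the expectation above is at least
$\E\min\{t,|z|^2\}$, where $z\sim N(0,P_n^0)$. Let $t\to\infty$.
\end{proof}

\begin{thm}\label{t:opt}
Let Assumption \ref{a:dyn} hold. Then $\kappa_*<\infty$ if and only if
Assumption \ref{a:obs} holds. In that case, for every $\eps>0$ there is
$\eps_0>0$ with the following property. Take any inflation which satisfies
Assumption \ref{a:inf} and $a+|B|_{\HS}^2\le\eps_0$; such inflations exist.
Take $R>R_*$ and $\tau\le\tau_0$. Then, for every sufficiently large $K$,
the safeguarded EnKF is $(\kappa_*+\eps)$-accurate.
\end{thm}

\begin{proof}
Necessity of Assumption \ref{a:obs} is Proposition \ref{p:nec}. Sufficiency
follows from Proposition \ref{p:inf}(i) and Theorem \ref{t:main}, and
Proposition \ref{p:inf}(i) also supplies arbitrarily weak inflations. By
Theorem \ref{t:main} it remains to show that
$\bar\kappa\le\kappa_*+3\eps/4$ when $\eps_0$ is small.

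Let $\eps_0\le1$, so that $R_*\le R^\sharp:=c_*(2+2p)$. Take a
$\kappa$-accurate filter with $\kappa\le\kappa_*+\eps/4$, and choose $n$ so
that its constants satisfy $c\theta^n(R^\sharp+1)\le\eps/4$. Consider any
solution of \eqref{e:ric} and any $j\ge j_0$. Then $u_j\in\Lambda$,
$\tr P_j\le R^\sharp$, and $\chi$ is inactive from time $j$ onwards. Let
$P_n^0$ be as in Lemma \ref{l:lower}, with $u=u_j$ and $P=P_j$. Applying the
Lipschitz property of $\sR$ a total of $n$ times gives
\[
|P_{j+n}-P_n^0|_{\TR}\le c'\bigl(a+|B|_{\HS}^2\bigr),
\]
where $c'$ depends only on $n,L,|H|,p$ and $R^\sharp$. Therefore
$\tr P_{j+n}\le\kappa_*+\eps/2+c'\eps_0$, and it suffices to take
$c'\eps_0\le\eps/4$.
\end{proof}

By Proposition \ref{p:inf}(ii), for complete observation in finite
dimensions one may take $B=0$ here. Thus, for small noise and with the
safeguards, the threshold on $\alpha^2/\gamma^2$ in \eqref{e:kls}
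disappears, and the optimal constant is approached as
$\alpha^2/\gamma^2\to0$ with $K$ correspondingly large.

\section{The Navier-Stokes Equation}\label{sec:nse}

\subsection{Setup}

Let $\T^2=\R^2/2\pi\mathbb Z^2$, and let $\CH$ be the space of mean zero,
divergence free fields in $L^2(\T^2;\R^2)$. We consider \eqref{e:model} with
$\CA=-\nu\Delta$, and with $\CB(u,v)$ the Leray projection of
$\frac12\nabla\cdot(u\otimes v+v\otimes u)$. The forcing $f\in\CH$ is a
trigonometric polynomial. The viscosity $\nu>0$, the time $h>0$ between
observations and the radius $\rho>|f|/\nu$ are arbitrary. We refer to
\cite{CF88} for the basic theory.

Let $\CO\subset\T^2$ be a non-empty open set, and let
$H_N:\CH\to\R^{p_N}$ be linear maps with
\begin{equation}\label{e:sensors}
|H_N|\le1,\qquad\lim_{N\to\infty}|H_Nw|=|w|_{L^2(\CO)}\quad
\text{for every }w\in\CH .
\end{equation}
For example, $\CO$ may be a square of any size, divided into $N^2$ equal
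squares $\CO_i$, with
$H_Nw=(|\CO_i|^{-1/2}\int_{\CO_i}w)_i$. The low Fourier mode observations
used in the numerical experiments of \cite{KLS14} also satisfy
\eqref{e:sensors}, with $\CO=\T^2$.

We use spatial analyticity to pass from $\CO$ to the whole torus. Biswas,
Bradshaw and Jolly \cite{BBJ21} used this idea to show that nudging with
local data recovers a solution up to a prescribed tolerance. The result we
need is due to Foias and Temam \cite{FT89}: if $|\nabla u(t)|\le A$ for
$t\ge t_0$, and $t_1>t_0$, then there are $s,c>0$, depending only on
$A,\nu,f$ and $t_1-t_0$, such that the Fourier coefficients satisfy
$\sum_ke^{2s|k|}|\widehat u_k(t)|^2\le c$ for $t\ge t_1$. Solutions starting
in $\CU$ are uniformly bounded in $H^1$ for $t\ge h/4$. So there is $s_0>0$
such that
\begin{equation}\label{e:gevrey}
\sum_{k\in\mathbb Z^2}e^{s_0|k|}|\widehat u_k(t)|\le c
\end{equation}
for $u(0)\in\CU$ and $t\ge h/2$. By continuity of the flow and Fatou's
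lemma, \eqref{e:gevrey} also holds for $u(0)\in\Lambda$ and all $t\ge0$. Let
$\CE\subset\CH$ be the space with norm
$|w|_\CE^2=\sum_ke^{2s_0|k|}|\widehat w_k|^2$. It is compactly embedded in
$\CH$, and its elements are real analytic.

\subsection{Verification Of The Assumptions}

\begin{lemma}\label{l:smooth}
Assumption \ref{a:dyn} holds. Moreover there is $L'$ such that, for all
$w\in\CH$,
\[
|D\Psi(u)w|_\CE\le L'|w|\quad(u\in\CU),\qquad
|D\Psi(u)^*w|_\CE\le L'|w|\quad(u\in\Lambda).
\]
\end{lemma}

\begin{proof}
By \eqref{e:energy} and \eqref{e:gevrey}, $\Lambda$ is a compact subset of
the interior of $\CU$. The regularity of $\Psi$ is standard, and we recall
the argument. Let $\CX=C([0,h];\CH)\cap L^2(0,h;H^1)$. Solutions with
bounded initial data are bounded in $\CX$. By Ladyzhenskaya's inequality,
$\CB$ is bounded from $\CX\times\CX$ to $L^2(0,h;H^{-1})$, and the solution
of
\begin{equation}\label{e:linnse}
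\frac{dw}{dt}+\CA w+2\CB(u,w)=g
\end{equation}
satisfies $|w|_\CX\le c(|w(0)|+|g|_{L^2(0,h;H^{-1})})$, uniformly for $u$ in
bounded subsets of $\CX$. The difference of two solutions $u,v$ solves
\eqref{e:linnse} about $(u+v)/2$ with $g=0$. So
$|v-u|_\CX\le c|v(0)-u(0)|$. The first order Taylor remainder solves
\eqref{e:linnse} with zero initial data and $g=-\CB(v-u,v-u)$, which gives
differentiability. If $w$ and $w'$ solve the linearized equations about $u$
and $v$ from the same initial data, then $w'-w$ solves \eqref{e:linnse} with
zero initial data and $g=-2\CB(v-u,w')$. This gives the Lipschitz property
of $D\Psi$.

In Fourier variables, the $(k,l)$ entry of the operator $2\CB(u,\cdot)$, and
that of its adjoint, is bounded by $c(|k|+|l|)|\widehat u_{k-l}|$. Consider
the linearized equation, or its time-reversed adjoint, on an interval of
length $h/2$ on which \eqref{e:gevrey} holds. Let $s(t)$ increase linearly
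from $0$ to $s_0$ on this interval, and define $\phi$ by
$\widehat\phi_k=e^{s(t)|k|}\widehat w_k$. Using $|k|\le|k-l|+|l|$ and
Young's convolution inequality, we obtain
\[
\frac12\frac d{dt}|\phi|^2+\nu|\nabla\phi|^2
\le\Bigl(\frac{2s_0}h+c\sum_ke^{s_0|k|}|\widehat u_k|\Bigr)
|\phi|\,|\nabla\phi|
\le\nu|\nabla\phi|^2+c|\phi|^2 .
\]
This calculation is valid for Galerkin approximations, and the resulting
Gronwall bound passes to the limit. So the evolution over the interval is
bounded from $\CH$ to $\CE$. Apply this on $[h/2,h]$ for $D\Psi(u)$, and on
$[0,h/2]$ for $D\Psi(u)^*$. On the other half of $[0,h]$ use boundedness
in $\CH$.
\end{proof}

\begin{thm}\label{t:nse}
Let $H=H_N$ satisfy \eqref{e:sensors}. There is $N_0$ such that Assumptions
\ref{a:dyn} and \ref{a:obs} hold for all $N\ge N_0$, and so Theorem
\ref{t:opt} applies. Furthermore, for every $a>0$ there is $N_1$ such that
Assumption \ref{a:inf} holds with $B=0$ for all $N\ge N_1$. For such $N$,
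Theorem \ref{t:plain} applies to the algorithm of \cite{KLS14}, and Theorem
\ref{t:main} to its safeguarded version.
\end{thm}

\begin{proof}
We first show that for each $\eps>0$ there is $c_\eps$ such that
\begin{equation}\label{e:uc}
|x|\le c_\eps|H_Nx|+\eps|x|_\CE\qquad
\text{for all }x\in\CE\text{ and }N\ge c_\eps .
\end{equation}
If not, there are $N_i\ge i$ and $x_i$ with
$1=|x_i|>i|H_{N_i}x_i|+\eps|x_i|_\CE$. A subsequence converges in $\CH$, and
weakly in $\CE$, to some $x\in\CE$ with $|x|=1$. Along it
$|H_{N_i}x|\le1/i+|x-x_i|\to0$. By \eqref{e:sensors}, $x$ vanishes on $\CO$.
Being analytic, it vanishes identically, which is a contradiction.

Since $\CU$ is convex, Lemma \ref{l:smooth} gives
$|\Psi(v)-\Psi(u)|_\CE\le L'|v-u|$ on $\CU$. Apply \eqref{e:uc} to
$x=\Psi(v)-\Psi(u)$ with $\eps=1/(4L')$. We obtain \eqref{e:det} for all
large $N$, with $n_0=1$ and with $c_0$ independent of $N$. By Lemma
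\ref{l:bound}, $r_*=c_*(2+a)$ is then also independent of $N$.

Now let $u,u',P,w,z$ be as in Assumption \ref{a:inf}, and put
$x=(D\Psi(u)PD\Psi(u)^*+aI)z$. By positivity and Lemma \ref{l:smooth},
\[
a|z|\le|x|,\qquad|x|_\CE\le L'(r_*L^2+a)|w| .
\]
Apply \eqref{e:uc} with $\eps L'(r_*L^2+a)=a/2$. For all large $N$ this
gives $|z|\le\frac12|w|+a^{-1}c_\eps|H_Nx|$, as required.
\end{proof}

\begin{rmk}\label{r:3dvar}
The ensemble covariance is essential in this example. Suppose that the
equation has a linearly unstable steady state $\bar u$, so that the compact
operator $M=D\Psi(\bar u)$ has spectral radius greater than one. Let $H_N$
consist of local averages in a square $\CO$ with centre $x_0$ and side $l$.
Given a smooth field $w=\nabla^\perp\psi$, let $\phi$ be a standard cut-off
which equals one on $\CO$ and is supported in the doubled square. Then
$w-\nabla^\perp(\phi(\psi-\psi(x_0)))$ lies in the kernel of $H_N$, and
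differs from $w$ by $O(l)$ in $\CH$. So $\Pi\to0$ strongly as $l\to0$,
uniformly in $N$, and hence $|\Pi M|\to0$.

The 3DVAR filter with background covariance $\alpha^2I$ has gain
$G=\sG(0)$, for which $|GHM|\le|\Pi M|$. The spectral radius is continuous
at compact operators. Thus, once $l$ is small, both $(I-GH)M$ and
$(I-\Pi)M$ have spectral radius greater than one, for every $\alpha$ and
every $N$. This 3DVAR filter is then linearly unstable, and the contraction
\eqref{e:squeeze} fails in every equivalent norm. Theorem \ref{t:nse}
nevertheless applies.
\end{rmk}

\section{Conclusions}\label{sec:conc}

For smooth dissipative systems, detectability characterizes the observations
for which an estimate like \eqref{e:kls} is possible. Under this condition
an EnKF with a fixed finite ensemble, weak inflation and two safeguards
achieves the estimate, with a constant as close as desired to the best
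possible. The stabilization comes from the ensemble covariance, which is why
the theory reaches observations confined to a small region.

The results have several limitations. They concern small noise and discrete
time, and the all-time bound uses the safeguards, whereas \eqref{e:kls}
holds in its own setting for every noise level without them. The ensemble
size $K_0$ is finite even in infinite dimensions, but we have not estimated
it, nor the number of sensors in Theorem \ref{t:nse}. It would be of
interest to relate $K_0$ to the number of unstable directions, as is done
for linear models in \cite{CSW26}. Our optimality statement concerns the
coefficient of $\gamma^2$, in the worst case over signals, and not the rate
$\theta$. That rate may be very close to one in Theorem \ref{t:main},
because a lost filter recovers by random search. Finally, we have shown that
the restart cannot simply be dropped, but we do not know whether the cap is
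needed.

\end{document}
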